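\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\de{\delta}
\def\e{\varepsilon}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\We{W_{\rm e}}
\def\Re{{\rm Re}\,}
\def\Int{{\rm Int}\,}
\def\conv{{\rm conv}\,}
\def\dist{{\rm dist}\,}
\def\tr{{\rm tr}\,}

\begin{document}
\title[The exact Blaschke-type condition]{Diagonals of unbounded tuples and
infinite families of operators: the exact Blaschke-type condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Tomilov proved that a sequence inside the essential numerical range
of a finite tuple of bounded operators is a diagonal of the tuple if its
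distances to the boundary are not summable. We extend this theorem to unbounded
operators and to infinite families. The Blaschke-type series then needs a
weight. We find a condition on the distances and the sizes of the entries which
is necessary and sufficient for the conclusion to hold for all families. It is
necessary already for five commuting selfadjoint operators, while for pairs no
weight is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS=(S_\alpha)_{\alpha\in\Lambda}$ be a family of symmetric operators with
a common dense domain $D$ in a separable Hilbert space $H$, and let
$$
q(x)=\langle\cS x,x\rangle
=(\langle S_\alpha x,x\rangle)_{\alpha\in\Lambda},\qquad x\in D.
$$
Every orthonormal basis $(u_k)_{k=1}^\infty\subset D$ of $H$ produces a
\emph{diagonal} $(q(u_k))_{k=1}^\infty$ of $\cS$. We look for geometric
conditions that place a given sequence in the set $\cD(\cS)$ of all diagonals.

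For bounded operators such conditions involve the essential numerical range
$\We$. Herrero \cite{Herrero} showed that a sequence in $\Int\We(T)$ with a
limit point in that set is a diagonal of $T$, and Bourin \cite{Bourin} found an
operator-valued counterpart. Kadison's description of diagonals of projections
\cite{Kadison} exhibits obstructions for sequences that approach the boundary
at a summable rate. M\"uller and Tomilov \cite[Theorem 1.1]{MT} proved that
slower sequences meet no obstruction. Namely, if $\cS$ is an $s$-tuple of
bounded selfadjoint operators and $(\la_k)\subset\Int\We(\cS)$ satisfies
\begin{equation}\label{MT}
\sum_{k=1}^\infty\dist\{\la_k,\RR^s\setminus\We(\cS)\}=\infty,
\end{equation}
then $(\la_k)\in\cD(\cS)$. For one bounded selfadjoint operator this was
developed into descriptions of $\cD(T)$ by Loreaux and Weiss \cite{LW} and by
Bownik and Jasper \cite{BJ}. The method was carried over to other matrix entries
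in \cite{MT21}, and to operator functions with a moving basis in \cite{MT25}.
Diagonals of one unbounded selfadjoint operator with discrete spectrum were
studied in \cite{BJS}.

The proof in \cite{MT} repeatedly mixes a new vector with the remainder $b$ of a
vector which the basis has yet to span, and it needs a uniform bound on $q(b)$.
For unbounded operators, or for infinitely many bounded ones, there may be no
such bound, since the remainder inherits the sizes of the earlier entries. We
show that this is a true obstruction, and we measure it exactly.

For an $s$-tuple $\cS$, let $\We(\cS)\subset\RR^s$ be the set of limits of
$q(x_n)$ along weakly null sequences of unit vectors $x_n\in D$. For one
unbounded operator this is the definition of B\"ogli, Marletta and Tretter
\cite{BMT}. For infinite families coordinatewise limits are too coarse: for
multiplications by the Rademacher functions they fill $[-1,1]^\NN$, although
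every $q(x)$ belongs to $c_0$. So we use the infinite numerical range. Call
$x,y\in D$ \emph{$\cS$-orthogonal} if $\langle x,y\rangle=0$ and
$\langle S_\alpha x,y\rangle=0$ for all $\alpha$. Let $W_\infty(\cS)$ consist of
those $\la$ for which, given a finite set $F\subset D$, there is a unit vector
$x\in D$ that is $\cS$-orthogonal to $F$ and has $q(x)=\la$. For finite tuples
$W_\infty(\cS)$ and $\We(\cS)$ have the same interior (Lemma \ref{ranges}).

Fix any normed space $(X,|\cdot|)$ with $q(D)\subset X\subset\RR^\Lambda$. For
$s$-tuples we take the Euclidean space $\RR^s$. Let $W$ be one of the two
ranges. Placing the origin at an interior point of $W$, we describe a sequence
$(\la_k)$ by numbers $\de_k\in(0,1)$ and $M_k\ge1$ such that
\begin{equation}\label{H}
0\in\Int_X W,\qquad \la_k\in(1-\de_k)W,\qquad |\la_k|\le M_k\qquad(k\in\NN).
\end{equation}
If $W$ is compact, then the best $\de_k$ is comparable to the distance from
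$\la_k$ to $\partial W$, and \eqref{MT} reads $\sum_k\de_k=\infty$.

A \emph{weight} is a sequence $(t_k)\subset[0,1]$. We call it
\emph{admissible} if
\begin{equation}\label{adm}
\sum_{k:\,t_k\ge\tau}t_k\min\{1,\tau\de_kM_k\}\le1
\qquad\text{for all }\tau>0.
\end{equation}
The \emph{weighted Blaschke-type condition} is
\begin{equation}\label{B}
\sum_k t_k\de_k=\infty\quad\text{for some admissible weight }(t_k).\tag{B}
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $(\de_k)_{k=1}^\infty\subset(0,1)$ and
$(M_k)_{k=1}^\infty\subset[1,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{B} holds.
\item[(ii)] For every family $\cS$ of symmetric operators, each sequence
satisfying \eqref{H} with $W=W_\infty(\cS)$ belongs to $\cD(\cS)$.
\item[(iii)] For every finite tuple $\cS$ of symmetric operators, each sequence
satisfying \eqref{H} with $W=\We(\cS)$ belongs to $\cD(\cS)$.
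\item[(iv)] Statement {\rm(ii)} holds for sequences of commuting bounded
selfadjoint operators.
\item[(v)] Statement {\rm(iii)} holds for $5$-tuples of commuting selfadjoint
operators.
\end{itemize}
\end{theorem}

Unless $M_k$ is almost exponentially large in $1/\de_k$, condition \eqref{B} is
the divergence of one explicit series, resembling Wiener's test in potential
theory. For $m\ge0$ put
$$
J_m=\{k:2^m\le M_k<2^{m+1}\},\qquad \Delta_m=\sum_{k\in J_m}\de_k,\qquad
\e_m=\sup_{k\in J_m}\de_k ,
$$
with $\e_m=0$ if $J_m$ is empty.

\begin{theorem}\label{wiener}
Condition \eqref{B} holds whenever
\begin{equation}\label{W}
\sum_{m=0}^\infty\sqrt{2^{-m}\Delta_m}=\infty,
\end{equation}
in particular whenever $\sum_k\de_k/M_k=\infty$. If $\sum_m\e_m<\infty$, then
\eqref{B} and \eqref{W} are equivalent.
\end{theorem}

For bounded $(M_k)$, condition \eqref{W} says that $\sum_k\de_k=\infty$, so we
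recover the theorem of M\"uller and Tomilov. If $M_k=k^b$ and
$\de_k=k^{-a}(\log k)^{-c}$ for large $k$, with $a,b>0$, then \eqref{B} holds
exactly when $a+b<1$, or $a+b=1$ and $c\le2$.

One may also ask what survives if nothing is assumed about the size of the
entries. The answer changes between two and three operators.

\begin{theorem}\label{nogrowth}
Let $s\in\NN$ and $(\de_k)_{k=1}^\infty\subset(0,1)$. The following are
equivalent.
\begin{itemize}
\item[(i)] For every $s$-tuple $\cS$ of symmetric operators with
$0\in\Int\We(\cS)$, each sequence with $\la_k\in(1-\de_k)\We(\cS)$, $k\in\NN$,
belongs to $\cD(\cS)$.
\item[(ii)] Either $s\le2$ and $\sum_k\de_k=\infty$, or $s\ge3$ and
$\limsup_k\de_k>0$.
\end{itemize}
\end{theorem}

The case $s=2$ covers one unbounded operator $S_1+iS_2$. Even there the relative
distances $\de_k$ cannot be replaced by the Euclidean ones in \eqref{MT}; see
the example after Corollary \ref{variance}. In the last section we prescribe
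the diagonal of a whole von Neumann algebra.

The necessity in Theorems \ref{main} and \ref{nogrowth} refers to classes of
operators, and a particular tuple may have further diagonals. Also, for $s=3$
and $s=4$ with prescribed $(M_k)$, we prove that \eqref{B} is sufficient but do
not determine the weakest sufficient condition.

\section{Notation}

The space $H$ is complex, separable and infinite-dimensional. The letter $F$
always denotes a finite subset of $D$. If $x_1,\dots,x_n$ are pairwise
$\cS$-orthogonal, then
\begin{equation}\label{add}
q\Bigl(\sum_i c_ix_i\Bigr)=\sum_i|c_i|^2q(x_i).
\end{equation}
Selfadjoint operators commute if their spectral measures do, and a finite tuple
of them is considered on the intersection of their domains. We write
$\|\cdot\|_2$ for the Hilbert--Schmidt norm. All projections are orthogonal.

We set $\beta_m=\sqrt{2^{-m}\Delta_m}$. Weights, condition \eqref{B} and the
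numbers $\Delta_m,\e_m,\beta_m$ will also be used for \emph{data}
$(\de_j,M_j)_{j\in J}$, where $J$ is at most countable, $\de_j>0$ and
$M_j\ge1$.

\section{Preliminaries}

For bounded tuples the next lemma is known, see \cite[Proposition 4.1]{MT}. The
use of a biorthogonal system to handle domains appears in \cite{BMT}.

\begin{lemma}\label{ranges}
The set $W_\infty(\cS)$ is convex. If $\cS$ is a finite tuple, then
$$
\Int\conv\We(\cS)\subset W_\infty(\cS)\subset\We(\cS).
$$
In particular, if $0\in\Int\We(\cS)$, then $a\We(\cS)\subset W_\infty(\cS)$ for
$0\le a<1$.
\end{lemma}

\begin{proof}
Convexity follows from \eqref{add}. A point of $W_\infty(\cS)$ is attained on an
orthonormal sequence, which gives the second inclusion.

Let $\mu=\lim q(x_n)$ for a weakly null sequence of unit vectors in $D$, and fix
$F$. Take a basis $(g_i)$ of the span of $F\cup S_1F\cup\dots\cup S_sF$. Since
$D$ is dense, there is a biorthogonal system $(e_i)\subset D$. The vectors
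$z_n=\sum_i\langle x_n,g_i\rangle e_i$ satisfy $z_n\to0$ and $S_\alpha z_n\to0$.
Moreover, $x_n-z_n$ is $\cS$-orthogonal to $F$, and
$$
q(x_n-z_n)=q(x_n)-2\Re\langle\cS z_n,x_n\rangle+q(z_n)\to\mu .
$$

A point $\la\in\Int\conv\We(\cS)$ is interior to the convex hull of finitely
many points $\mu_i\in\We(\cS)$. By the above, we can choose successively unit
vectors $y_i$, $\cS$-orthogonal to $F$ and to each other, with $q(y_i)$ so close
to $\mu_i$ that $\la$ is a convex combination $\sum_i c_iq(y_i)$. The vector
$\sum_i\sqrt{c_i}\,y_i$ shows that $\la\in W_\infty(\cS)$.
\end{proof}

Completeness of our orthonormal systems will come from an exhaustion argument
of the kind used in \cite{Bourin} and \cite{MT}.

\begin{lemma}\label{complete}
Suppose that for all $k$ and $F$ there is a unit vector $x\in D\cap F^\perp$
with $q(x)=\la_k$. Suppose also that some $c>0$ has the following property. For
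every $F$, every unit vector $b\in D\cap F^\perp$ and every $N\in\NN$, there are
a finite set $G\subset\{k:k>N\}$ and an orthonormal system
$(u_k)_{k\in G}\subset D\cap F^\perp$ with
$$
q(u_k)=\la_k\quad(k\in G),\qquad \sum_{k\in G}|\langle b,u_k\rangle|^2\ge c .
$$
Then $(\la_k)\in\cD(\cS)$.
\end{lemma}

\begin{proof}
Let $(e_n)\subset D$ list each member of an orthonormal basis infinitely often.
At stage $n$ finitely many $u_k$ have been chosen. If $u_n$ is not among them,
adjoin it by the first assumption. If the component of $e_n$ orthogonal to the
chosen vectors is non-zero, normalize it and apply the second assumption, with
$N$ larger than all indices used. This multiplies the squared distance from
$e_n$ to the span of the chosen vectors by at most $1-c$. Hence the resulting
system $(u_k)_{k=1}^\infty$ is complete.
\end{proof}

We record three elementary facts about weights.
\begin{itemize}
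\item[(W1)] If $0\le t'\le ct$ with $0<c\le1$, then each sum in \eqref{adm} for
$t'$ is at most $c$ times the corresponding sum for $t$.
\item[(W2)] Condition \eqref{B} is unchanged if $\de_k$ and $M_k$ are multiplied
by factors bounded away from $0$ and $\infty$.
\item[(W3)] Condition \eqref{B} holds if and only if $\sum_k t_k\de_k$ is
unbounded over the finitely supported admissible weights.
\end{itemize}
The first is clear and implies the second. For the non-trivial half of the
third, take admissible $t^{(n)}$ with $\sum_k t^{(n)}_k\de_k\ge4^n$. Then
$t=\max_{n\ge1}2^{-n}t^{(n)}$ is admissible by (W1), and
$\sum_kt_k\de_k=\infty$.

\section{Diagonals: weighted Blaschke-type condition}

We begin with estimates for weights. Call a weight \emph{strongly admissible} if
$$
\tau\sum_{k:\,t_k\ge\tau}t_k\de_kM_k\le1\qquad\text{for all }\tau>0.
$$
This property implies \eqref{adm} and passes to smaller weights.

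\begin{lemma}\label{est}
Let $(\de_k,M_k)_{k\in J}$ be any data.
\begin{itemize}
\item[(a)] If $\sum_m\beta_m=\infty$, then $\sum_k t_k\de_k$ is unbounded over
the finitely supported strongly admissible weights.
\item[(b)] Every admissible weight satisfies
$\sum_kt_k\de_k\le\sum_m(\e_m+2\beta_m)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to find, for finite $J$, a strongly admissible weight with
$\sum_k t_k\de_k\ge\frac14\sum_m\beta_m-\frac12$. Put $a_{-1}=1$ and
$a_m=(1+\sum_{l\le m}2^l\Delta_l)^{1/2}$, so that
$$
a_m-a_{m-1}\le 2^m\Delta_m/a_m\le2(a_m-a_{m-1}).
$$
Let $t_k=1/(2a_m)$ for $k\in J_m$. If $m$ is the largest index for which $J_m$
meets $\{k:t_k\ge\tau\}$, then
$$
\tau\sum_{t_k\ge\tau}t_k\de_kM_k
\le\frac1{2a_m}\sum_{l\le m}\frac{2^l\Delta_l}{a_l}\le1 .
$$
Since $2^{-m}a_m\ge\beta_m$, we also have
$$
2\sum_kt_k\de_k\ge\sum_{m\ge0}2^{-m}(a_m-a_{m-1})
=\frac12\sum_{m\ge0}2^{-m}a_m-1\ge\frac12\sum_{m\ge0}\beta_m-1 .
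$$

(b) For $k\in J_m$ and $\tau>0$ we have
$\de_k\le(\e_m+2^{-m}/\tau)\min\{1,\tau\de_kM_k\}$. Treating the terms with
$t_k<\tau$ and $t_k\ge\tau$ separately, we get
$$
\sum_{k\in J_m}t_k\de_k\le\tau\Delta_m+\e_m+2^{-m}/\tau.
$$
Now minimize in $\tau$ and sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wiener}]
Combine Lemma \ref{est} with (W3), and note that
$\sum_k\de_k/M_k\le\sum_m\beta_m^2$.
\end{proof}

\begin{lemma}\label{trim}
Let $(\de_k)\subset(0,1)$ and $(M_k)$ satisfy \eqref{B}, and let $L\ge1$,
$N\in\NN$. Then there is a finitely supported admissible weight with $t_k=0$ for
$k\le N$, $t_k\le1/L$ for all $k$, and $\sum_kt_k\de_k=1$. Under \eqref{W} it
can be chosen strongly admissible.
\end{lemma}

\begin{proof}
Take a finitely supported weight of the required kind with
$\sum_k t_k\de_k\ge N+L+1$. The indices $k\le N$ contribute at most $N$ to this
sum. By \eqref{adm} with $\tau=1/L$, those with $t_k\ge1/L$ contribute at most
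$L$. Delete both groups and scale down.
\end{proof}

Each basis vector below has the form $u_j=\sqrt{\de_j}f_j+y_j$, where $q(f_j)=0$
and $y_j$ carries the entry $\la_j$. For a while we keep the new vectors
orthogonal to $f_j$ and $y_j$ separately. This keeps $\la_j$ out of the
remainder, but puts a larger part of $b$ temporarily out of reach. The two terms
of the minimum in \eqref{adm} are the costs of keeping and of dropping this
restriction.

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)$\Rightarrow$(ii)} and
{\rm(i)$\Rightarrow$(iii)}]
By Lemma \ref{ranges}, condition \eqref{H} for $\We(\cS)$ implies \eqref{H} for
$W_\infty(\cS)$ with $\de_k/2$ in place of $\de_k$. In view of (W2), it is
enough to prove (ii). Rescaling the norm and using (W2) again, we may assume
that $W=W_\infty(\cS)$ contains the closed unit ball of $X$. By convexity
$\la_k\in W$, so only the second assumption of Lemma \ref{complete} has to be
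checked.

Fix $F$, $b$ and $N$ as in that lemma, and put $L=1+|q(b)|$. Take the weight of
Lemma \ref{trim} and divide it by $10$. Relabel its support as $\{1,\dots,n\}$
so that $t_1\ge\dots\ge t_n>0$. For $k\le n$ set
$$
A_k=\{j<k:t_k\de_jM_j>1\},\qquad A_k'=\{j<k:t_k\de_jM_j\le1\}.
$$
By (W1) and \eqref{adm} with $\tau=t_k$,
\begin{equation}\label{budget}
t_kL\le\frac1{10},\qquad \sum_{j=1}^nt_j\de_j=\frac1{10},\qquad
\sum_{j\in A_k}t_j+t_k\sum_{j\in A'_k}t_j\de_jM_j\le\frac1{10}.
\end{equation}
Since the weight is non-increasing,
\begin{equation}\label{mono}
i\in A_k\ \text{ and }\ i<j<k\quad\Longrightarrow\quad i\in A_j .
\end{equation}

We construct $r_k,x_k,y_k\in D\cap F^\perp$ inductively and put
$$
f_k=\frac{\sqrt{t_k}}{\|r_k\|^2}\,r_k+x_k,\qquad u_k=\sqrt{\de_k}\,f_k+y_k .
$$
The following will hold for every $k$.
\begin{itemize}
\item[(a)] The vectors $b,x_1,y_1,\dots,x_k,y_k$ are pairwise $\cS$-orthogonal,
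$|q(x_k)|\le\|x_k\|^2$, $\|y_k\|^2=1-\de_k$ and $q(y_k)=\la_k$.
\item[(b)] The vector $r_k$ lies in the span of $b$ and $x_i,y_i$, $i<k$.
Moreover, $\|r_k\|^2\ge4/5$ and
$|\langle r_k,y_i\rangle|\le2\sqrt{t_i\de_i}\,\|y_i\|^2$ for $i<k$.
\item[(c)] One has $\|f_k\|=1$, $q(f_k)=0$ and
$\langle b,f_k\rangle=\sqrt{t_k}$. Moreover, $f_k\perp u_i$ for $i<k$, and
$f_k\perp f_i,y_i$ for $i\in A_k$.
\end{itemize}
These properties imply that the $u_k$ are orthonormal, that $q(u_k)=\la_k$, and
that $\langle b,u_k\rangle=\sqrt{t_k\de_k}$. So Lemma \ref{complete} will apply
with $c=1/10$.

Assume (a)--(c) for all indices less than $k$. Put $g_j=f_j$ for $j\in A_k$ and
$g_j=u_j$ for $j\in A'_k$. By (a)--(c) and \eqref{mono}, the vectors $g_j$ are
orthonormal, and they are orthogonal to every $y_i$ with $i\in A_k$. Define
$$
r_k=b-\sum_{j<k}\langle b,g_j\rangle g_j .
$$
Then
\begin{equation}\label{orth}
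r_k\perp f_i,y_i\quad(i\in A_k),\qquad r_k\perp u_i\quad(i<k),\qquad
\langle b,r_k\rangle=\|r_k\|^2 .
\end{equation}
The number $\sigma_j=|\langle b,g_j\rangle|^2$ equals $t_j$ on $A_k$ and
$t_j\de_j$ on $A'_k$. By \eqref{budget}, $\sum_{j<k}\sigma_j\le1/5$, and so
$4/5\le\|r_k\|^2\le1$. For $i\in A'_k$ we have
$$
\langle r_k,y_i\rangle=-\sqrt{t_i\de_i}\,\|y_i\|^2
-\sum_{i<j<k}\frac{\sigma_j}{\|r_j\|^2}\langle r_j,y_i\rangle .
$$
Since $\sum_{j<k}\sigma_j/\|r_j\|^2\le1/4$, the induction hypothesis gives (b).

Now expand $r_k$ in the vectors $b,x_i,y_i$ and apply \eqref{add}. The vector
$b$ contributes at most $|q(b)|$ to $|q(r_k)|$. The vectors $x_i$ together
contribute at most $\|r_k\|^2\le1$. The coefficient of $y_i$ vanishes for
$i\in A_k$, and its modulus is at most $2\sqrt{t_i\de_i}$ for $i\in A_k'$.
Therefore, by \eqref{budget},
$$
t_k|q(r_k)|\le t_kL+4t_k\sum_{i\in A'_k}t_i\de_iM_i\le\frac12 .
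$$
It follows that
$$
\frac{t_k|q(r_k)|}{\|r_k\|^4}\le\frac{25}{32}<\frac78
\le1-\frac{t_k}{\|r_k\|^2}.
$$
As $W$ contains the unit ball, there is $x_k\in D$, $\cS$-orthogonal to $F$, $b$
and all earlier $x_i,y_i$, such that
$$
\|x_k\|^2=1-\frac{t_k}{\|r_k\|^2},\qquad
q(x_k)=-\frac{t_k\,q(r_k)}{\|r_k\|^4}.
$$
Together with \eqref{orth}, this gives (c). Finally, since
$\la_k\in(1-\de_k)W$, we can choose $y_k\in D\cap F^\perp$ satisfying (a).
\end{proof}

\section{Diagonals: necessity of the weight}

The implications (ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(v) are trivial. It
remains to construct counterexamples when \eqref{B} fails. First we dualize this
assumption. A \emph{partition of unity} on $J$ is a sequence of functions
$d_i:J\to[0,1]$, $i\ge0$, with $\sum_id_i=1$.

\begin{lemma}\label{dual}
If \eqref{B} fails for $(\de_j,M_j)_{j\in J}$, then there are a partition of
unity $(d_i)$ and numbers $w_i>0$ with $\sum_iw_i<\infty$ such that
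\begin{equation}\label{atoms}
\sup_jd_i(j)\de_j\le w_i,\qquad \sum_jd_i(j)\de_j\le2^iw_i,\qquad
\sup_j\frac{d_i(j)}{M_j}\le2^{-i}w_i .
\end{equation}
\end{lemma}

\begin{proof}
By (W3), there is $K$ such that $\sum_j t_j\de_j\le K$ for all admissible
weights. Fix a finite set $G\subset J$. On $\RR^G$ consider the norms
$\|d\|_{(0)}=\|\de d\|_{\ell_1}$ and
$$
\|d\|_{(i)}=\max\bigl\{\|\de d\|_{\ell_\infty},\ 2^{-i}\|\de d\|_{\ell_1},\
2^i\|d/M\|_{\ell_\infty}\bigr\},\qquad i\ge1.
$$
Let $\|d\|_*$ be the infimum of $\sum_i\|d_i\|_{(i)}$ over all finite
decompositions $d=\sum_id_i$. By the Hahn--Banach theorem there is $p\in\RR^G$
with $\sum_jp_j=\|1\|_*$ and $\sum_jp_jd(j)\le\|d\|_{(i)}$ for all $d$ and $i$.
The norms depend only on $|d|$, so the numbers $t_j=|p_j|/\de_j$ satisfy
$$
\sum_jt_j\de_jd(j)\le\|d\|_{(i)}\qquad\text{for all $d$ and $i$}.
$$

Taking $i=0$ we get $t_j\le1$. Let $0<\tau\le1$, and let $\Sigma$ be the sum in
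\eqref{adm}. Choose $i\ge1$ with $2\le2^i\tau<4$. Put
$d(j)=\min\{1/\de_j,\tau M_j\}$ if $t_j\ge\tau$, and $d(j)=0$ otherwise. Then
$\|\de d\|_{\ell_1}\le\Sigma/\tau$, whence
$$
\Sigma\le\|d\|_{(i)}\le\max\{1,\Sigma/2,4\}.
$$
So $\Sigma\le4$, the weight $t/4$ is admissible, and $\|1\|_*\le4K$.

Thus $1=\sum_id_i^G$ on $G$ with $\sum_i\|d_i^G\|_{(i)}\le4K+1$. Replacing
$d^G_i$ by $|d_i^G|/\sum_l|d_l^G|$, we may assume that $0\le d_i^G\le1$. Let $G$
increase to $J$ along a sequence for which each $d_i^G$ converges pointwise to
some $d_i$. Since $d_i^G(j)\le(4K+1)2^{-i}M_j$ for $i\ge1$, we have
$\sum_id_i=1$. By Fatou's lemma, $w_i=\|d_i\|_{(i)}+2^{-i}$ is summable, and
\eqref{atoms} holds.
\end{proof}

Let $\de_j>0$ and $\kappa_{lj}>0$ be given for $l,j\in J$, $l\ne j$. We call
this system \emph{thin} if $\inf\kappa_{lj}>0$ and there is a partition of unity
such that $\sum_jd_i(j)\de_j<\infty$ for each $i$ and
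$\sum_i(v_i+\rho_i)<\infty$, where
$$
v_i=\sup_jd_i(j)\de_j,\qquad
\rho_i^2=\sup_l\,d_i(l)\sum_{j\ne l}\frac{d_i(j)\de_j}{\kappa_{lj}} .
$$
The next lemma is the source of our counterexamples. It takes the place of the
Hilbert--Schmidt arguments that are available when $\sum_j\de_j<\infty$.

\begin{lemma}\label{obstruction}
Let $(\de_j,\kappa_{lj})$ be thin. Let $I=P+\sum_{j}P_j=\sum_jE_j$ be two
decompositions of the identity into mutually orthogonal projections, such that
\begin{equation}\label{leak}
\frac12\|PE_j\|_2^2+\sum_{l\ne j}\kappa_{lj}\|P_lE_j\|_2^2\le\de_j,
\qquad j\in J.
\end{equation}
Then $P$ has finite rank.
\end{lemma}

\begin{proof}
By \eqref{leak}, $\|(I-P_j)E_j\|_2^2\le C\de_j$ for some constant $C$. Put
$\Phi_i=\sum_jd_i(j)E_j$. Then $\sum_i\Phi_i=I$ strongly. Each $P\Phi_i$ is
compact, because $\|P\Phi_i\|_2^2\le C\sum_jd_i(j)\de_j$.

Fix $i$ and a vector $y$ with only finitely many non-zero $E_jy$, and let
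$y_j=d_i(j)E_jy$. Since $P(I-P_j)=P$ and the $y_j$ are orthogonal,
\begin{align*}
\|P\Phi_iy\|^2&\le\Bigl\|\sum_j(I-P_j)y_j\Bigr\|^2\\
&=\sum_j\|(I-P_j)y_j\|^2-2\Re\sum_j\sum_{l\ne j}\langle P_ly_j,y_l\rangle .
\end{align*}
The first sum is at most $Cv_i\langle\Phi_iy,y\rangle$. By \eqref{leak} and two
applications of the Cauchy--Schwarz inequality, the modulus of the double sum is
at most
\begin{align*}
\sum_j\|y_j\|\Bigl(\de_j\sum_{l\ne j}\frac{\|y_l\|^2}{\kappa_{lj}}\Bigr)^{1/2}
&\le\langle\Phi_iy,y\rangle^{1/2}
\Bigl(\sum_l\|y_l\|^2\sum_{j\ne l}\frac{d_i(j)\de_j}{\kappa_{lj}}\Bigr)^{1/2}\\
&\le\rho_i\langle\Phi_iy,y\rangle .
\end{align*}
By density, $\|P\Phi_iy\|^2\le(Cv_i+2\rho_i)\langle\Phi_iy,y\rangle$ for all
$y\in H$. Consequently,
$$
\Bigl\|Py-\sum_{i\le n}P\Phi_iy\Bigr\|\le\sum_{i>n}\|P\Phi_iy\|
\le\Bigl(\sum_{i>n}(Cv_i+2\rho_i)\Bigr)^{1/2}\|y\| .
$$
So the projection $P$ is a norm limit of compact operators.
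\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(iv)$\Rightarrow$(i)}]
Suppose that \eqref{B} fails. Let $P_j,P_j'$, $j\in\NN$, be mutually orthogonal
projections of infinite rank with sum $I$, and let $D$ be the linear span of
their ranges. Put $S_j=M_jP_j-P'_j$. Let $X$ be the space of finitely supported
sequences with the $\ell_1$-norm and unit vectors $e_j$. The convex set
$W_\infty(\cS)$ contains all $M_je_j$ and $-e_j$, hence the unit ball. So
$\la_k=(1-\de_k)M_ke_k$ satisfies \eqref{H}.

Suppose that $q(u_k)=\la_k$ for an orthonormal basis $(u_k)$. Then
$\|P_ku_k\|^2\ge1-\de_k$, and $M_l\|P_lu_k\|^2=\|P'_lu_k\|^2$ for $l\ne k$. With
$P=\sum_lP_l'$ we obtain
$$
\sum_{l\ne k}M_l\|P_lu_k\|^2\le\|Pu_k\|^2\le\de_k .
$$
Thus \eqref{leak} holds for $\kappa_{lk}=M_l/2$ and the projections $E_k$ onto
$\mathbb Cu_k$. This system is thin, since \eqref{atoms} gives $v_i\le w_i$ and
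$\rho_i^2\le2w_i^2$. This contradicts Lemma \ref{obstruction}.
\end{proof}

To obtain the same effect with finitely many operators, we place joint
eigenvalues on a cone over a paraboloid.

\begin{proposition}\label{cone}
Let $s\ge3$ and $(\de_k)\subset(0,1)$. Let $(G_j)_{j\in J}$ be a partition of
$\NN$ into non-empty sets with $\de'_j=\sum_{k\in G_j}\de_k<\infty$. Let
$M'_j\ge1$ and $\theta_j\in[0,1]^{s-2}$ be such that $\de_j'$ and
$\kappa_{lj}=M'_l|\theta_l-\theta_j|^2$ form a thin system. Then there are an
$s$-tuple $\cS$ of commuting selfadjoint operators with $0\in\Int\We(\cS)$ and a
sequence $(\la_k)\notin\cD(\cS)$ such that $\la_k\in(1-\de_k)\We(\cS)$ and
$|\la_k|\le M'_j$ for $k\in G_j$.
\end{proposition}

\begin{proof}
In $\RR^s=\RR\times\RR^{s-2}\times\RR$ put
$$
z_j=M'_j(1,\theta_j,|\theta_j|^2),\qquad e=(0,0,1),\qquad
\ell_j(a,\xi,c)=a|\theta_j|^2-2\theta_j\cdot\xi+c .
$$
Then $\ell_j(z_j)=0$, $\ell_j(z_l)=\kappa_{lj}$ for $l\ne j$, and $\ell_j(e)=1$.
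The functionals $\ell_j$ are uniformly bounded. So there is a finite set $Z$
with $e\in\Int\conv Z$ and $\ell_j\ge1/2$ on $Z$ for all $j$.

Decompose the identity into projections $Q_z$, $z\in Z$, and $P_j$, $j\in J$, of
infinite rank. Put $P=\sum_zQ_z$ and
$$
\cT=\sum_{z\in Z}zQ_z+\sum_{j\in J}z_jP_j,\qquad \cS=\gamma(\cT-e),
$$
where $\gamma>0$ is so small that $\gamma|z_j-e|\le M'_j$ for all $j$. Let
$\la_k=\gamma(1-\de_k)(z_j-e)$ for $k\in G_j$. Joint eigenvalues of infinite
multiplicity belong to the convex set $W_\infty(\cS)\subset\We(\cS)$. Hence
$0\in\Int\We(\cS)$ and $\la_k\in(1-\de_k)\We(\cS)$.

If an orthonormal basis $(u_k)$ had the diagonal $(\la_k)$, then
$\langle\cT u_k,u_k\rangle=(1-\de_k)z_j+\de_ke$ for $k\in G_j$. Applying
$\ell_j$ gives
$$
\frac12\|Pu_k\|^2+\sum_{l\ne j}\kappa_{lj}\|P_lu_k\|^2\le\de_k .
$$
Summing over $k\in G_j$ yields \eqref{leak} with $\de'_j$, where $E_j$ projects
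onto the closed span of $\{u_k:k\in G_j\}$. This contradicts Lemma
\ref{obstruction}.
\end{proof}

The number $5$ in Theorem \ref{main} comes from the local integrability of
$|\theta|^{-2}$ in $\RR^3$.

\begin{lemma}\label{points}
Suppose that \eqref{B} fails for $(\de_j,M_j)_{j\in J}$ and that
$\sum_j1/M_j<\infty$. Then there are $\theta_j\in[0,1)^3$ such that $\de_j$ and
$\kappa_{lj}=M_l|\theta_l-\theta_j|^2$ form a thin system.
\end{lemma}

\begin{proof}
Take $d_i,w_i$ from Lemma \ref{dual} and let $w=\max_iw_i$. Enumerate $J$ so
that $M_1\le M_2\le\cdots$. Put $r_j=\eta M_j^{-1/3}$, where $\eta\in(0,1]$ is
so small that balls of radii $r_j$ in $\RR^3$ have total volume at most $1/2$.

Choose $\theta_1,\theta_2,\dots$ successively at random, with $\theta_j$
uniformly distributed in $[0,1)^3\setminus\bigcup_{l<j}B(\theta_l,r_l)$. The
radii do not increase, so $|\theta_l-\theta_j|\ge r_l$ whenever $j\ne l$. In
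particular, $\kappa_{lj}\ge\eta^2$.

Let $\nu_i$ be the measure with mass $d_i(j)\de_j$ at $\theta_j$, and let
$Q\subset[0,1)^3$ be a dyadic cube of side $2^{-n}$. Given the earlier points,
$\theta_j\in Q$ with probability at most $2\cdot8^{-n}$. Since $e^x\le1+2x$ on
$[0,1]$, successive conditioning and \eqref{atoms} give
$$
\mathbb E\exp(\nu_i(Q)/w)\le\exp(4\cdot8^{-n}2^iw_i/w).
$$
By Markov's inequality, the estimate
\begin{equation}\label{cubes}
\nu_i(Q)\le4\cdot8^{-n}2^iw_i+3w(i+n+1)
\end{equation}
fails with probability at most $e^{-3(i+n+1)}$. As
$\sum_{i,n\ge0}8^ne^{-3(i+n+1)}<1$, we can fix the points so that \eqref{cubes}
holds for all $i$, $n$ and $Q$.

A ball of radius $2^{-n}$ meets at most $27$ dyadic cubes of side $2^{-n}$.
Splitting the space into dyadic shells around $\theta_l$, we get
\begin{align*}
\sum_{j\ne l}\frac{d_i(j)\de_j}{|\theta_l-\theta_j|^2}
&\le2^iw_i+27\sum_{1\le2^n\le1/r_l}4^{n+1}
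\bigl(4\cdot8^{-n}2^iw_i+3w(i+n+1)\bigr)\\
&\le C\bigl(2^iw_i+(i+1)M_l^{3/4}\bigr),
\end{align*}
with $C$ independent of $i$ and $l$. Here we used $(n+1)4^n=O(2^{9n/4})$.
Multiply by $d_i(l)/M_l$, and use \eqref{atoms} and $d_i(l)\le d_i(l)^{1/4}$.
This gives
$$
\rho_i^2\le C\bigl(w_i^2+(i+1)(2^{-i}w)^{1/4}\bigr).
$$
Hence $\sum_i\rho_i<\infty$. Since $v_i\le w_i$, the system is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(v)$\Rightarrow$(i)}]
Suppose that \eqref{B} fails. By (W2) we may decrease $M_k$ and assume that
$M_k=2^m$ on $J_m$. By Theorem \ref{wiener}, $\sum_m\beta_m<\infty$.

Partition each non-empty $J_m$ as follows. Every index with $\de_k>\beta_m$
forms a singleton. The other indices are collected consecutively into groups,
and a group is closed as soon as the sum of its $\de_k$ exceeds $\beta_m$. At
most one group, possibly infinite, is never closed, and every group has sum at
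most $2\beta_m$. So $J_m$ is split into at most
$\Delta_m/\beta_m+1=2^m\beta_m+1$ sets.

Let $(G_j)_{j\in J}$ be the resulting partition of $\NN$. Put
$\de'_j=\sum_{k\in G_j}\de_k$, and $M'_j=2^m$ if $G_j\subset J_m$. Then
$$
\sum_j1/M'_j\le\sum_m(\beta_m+2^{-m})<\infty .
$$
Condition \eqref{B} fails for $(\de'_j,M'_j)$. Indeed, let $t$ be admissible for
these data. The singletons are part of the original data, so they contribute a
finite amount to $\sum_j t_j\de_j'$. By Lemma \ref{est}(b), the groups
contribute at most $4\sum_m\beta_m$. Now Lemma \ref{points} and Proposition
\ref{cone} with $s=5$ show that (v) fails.
\end{proof}

\section{Diagonals: no growth restrictions}

For pairs we return to the rotations used in the proof of
\cite[Theorem 1.1]{MT}, and keep track of the value of $q$ at the remainder.
This works for any set $W\subset\RR^\Lambda$ with the following property, which
$W_\infty(\cS)$ clearly has.
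\begin{itemize}
\item[(R)] For all $\mu\in W$, $b\in D$ and $F$, there is a unit vector
$x\in D\cap F^\perp$ with $q(x)=\mu$ and $\Re\langle\cS x,b\rangle=0$.
\end{itemize}

\begin{lemma}\label{rotate}
Let $W$ satisfy {\rm(R)}, let $b\in D\cap F^\perp$ be a unit vector, and let
$\la_k\in\RR^\Lambda$ and $p_k\in[0,1/2]$ for $1\le k\le n$. Define
$$
\mu_0=q(b),\qquad
\mu_k=\frac{1-2p_k}{1-p_k}\,\mu_{k-1}+\frac{p_k}{1-p_k}\,\la_k .
$$
If $\la_k-p_k\mu_{k-1}\in(1-p_k)W$ for all $k$, then there are orthonormal
vectors $u_1,\dots,u_n\in D\cap F^\perp$ with $q(u_k)=\la_k$ and
$$
\sum_k|\langle b,u_k\rangle|^2=1-\prod_k(1-p_k).
$$
\end{lemma}

\begin{proof}
Let $b_0=b$. Suppose that $u_1,\dots,u_{k-1},b_{k-1}\in D\cap F^\perp$ are
orthonormal and that $q(b_{k-1})=\mu_{k-1}$. By (R), there is a unit vector
$x\in D$, orthogonal to these vectors and to $F$, with
$(1-p_k)q(x)=\la_k-p_k\mu_{k-1}$ and $\Re\langle\cS x,b_{k-1}\rangle=0$. Put
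$$
u_k=\sqrt{p_k}\,b_{k-1}+\sqrt{1-p_k}\,x,\qquad
b_k=\sqrt{1-p_k}\,b_{k-1}-\sqrt{p_k}\,x .
$$
Then $q(u_k)=\la_k$, $q(b_k)=\mu_k$ and
$b_{k-1}=\sqrt{p_k}\,u_k+\sqrt{1-p_k}\,b_k$. So the component of $b$ orthogonal
to $u_1,\dots,u_n$ is $\prod_k\sqrt{1-p_k}\;b_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogrowth}]
\emph{Sufficiency of $\limsup_k\de_k>0$, for any $s$.} Let $M_k=1+|\la_k|$.
Choose disjoint non-empty finite sets $G_1,G_2,\dots$ of increasing cardinality,
on whose union $\de_k$ is bounded away from zero, such that $|G_n|\ge nM_k$ for
all $k\in G_1\cup\dots\cup G_{n-1}$. Put $t_k=1/(2|G_n|)$ on $G_n$ and $t_k=0$
elsewhere. Then $\sum_k t_k\de_k=\infty$. If $n$ is the largest index with
$\tau\le1/(2|G_n|)$, then the sum in \eqref{adm} is at most
$\frac12+\frac{n-1}{4n}$. So \eqref{B} holds, and Theorem \ref{main} applies.

\emph{Sufficiency of $\sum_k\de_k=\infty$, for $s\le2$.} Let $g$ be the
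Minkowski functional of $W=W_\infty(\cS)$. By Lemma \ref{ranges}, $g$ is finite
and sublinear, and $g(\la_k)\le1-\de_k$. If $g(\la_k)<1/2$ for infinitely many
$k$, we can take $\de_k=1/2$ for these $k$ and use the previous paragraph. If
$\sum\de_k$ diverges along a bounded subsequence of $(\la_k)$, then Theorems
\ref{main} and \ref{wiener} apply with $M_k=1+|\la_k|$. Assume that neither
happens.

Then $W$ is unbounded, so $g(v)=0$ for some $v\ne0$. The points of the line
$\RR v$ with $1/2\le g\le1$ form a bounded set. Hence $s=2$, and $\sum\de_k$
diverges over the $\la_k$ lying in one of the open half-planes bounded by this
line. So there are a vector $v'$ and a set $G\subset\NN$ with
$\sum_{k\in G}\de_k=\infty$ such that
$$
\la_k=h_k(v'+a_kv),\qquad h_k>0,\quad a_k\in\RR,\quad g(\la_k)\ge1/2
\qquad(k\in G).
$$
The function $a\mapsto g(v'+av)$ is non-increasing. Therefore, if $j,k\in G$ and
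$a_j\le a_k$, then
\begin{equation}\label{order}
\la_j=\frac{h_j}{h_k}\la_k-h_j(a_k-a_j)v,\qquad
\frac{h_j}{h_k}\le\frac{g(\la_j)}{g(\la_k)}\le2 .
\end{equation}

Given $F,b,N$ as in Lemma \ref{complete}, put $L=g(-q(b))$ and
$p_k=\de_k/(L+2)$. Choose finitely many indices $k>N$ in $G$ with
$\sum p_k\ge1$, and relabel them as $1,\dots,n$ so that $a_1\le\dots\le a_n$. In
Lemma \ref{rotate}, $\mu_{k-1}$ is a convex combination of
$q(b),\la_1,\dots,\la_{k-1}$. By \eqref{order},
$$
\mu_{k-1}=c_1q(b)+c_2\la_k-c_3v,\qquad c_1\in[0,1],\quad c_2\in[0,2],\quad
c_3\ge0 .
$$
Thus
$$
g(\la_k-p_k\mu_{k-1})\le(1-p_kc_2)g(\la_k)+p_kL\le1-\de_k+p_kL<1-p_k .
$$
So Lemma \ref{rotate} applies, and then Lemma \ref{complete} applies with
$c=1-1/e$.

\emph{Necessity for $s\le2$.} Let $\cS$ be diagonal with joint eigenvalues
$\{-1,1\}^s$, each of infinite multiplicity, and let
$\la_k=(1-\de_k)(1,\dots,1)$. If $(\la_k)\in\cD(\cS)$, then
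$\sum_k\de_k=\tr(I-S_1)=\infty$. This trace argument is already in \cite{MT}.

\emph{Necessity for $s\ge3$.} Let $\de_k\to0$. Split $\NN$ into finite intervals
$K_i$, $i\ge0$, with $\sum_i\max_{k\in K_i}\de_k<\infty$, and let $d_i$ be their
indicator functions. Put $\theta_j=(1/j,0,\dots,0)\in\RR^{s-2}$. Each $\theta_l$
is isolated, so for $l\in K_i$ we can choose $M'_l\ge1$ with
$M'_l|\theta_l-\theta_j|^2\ge4^i|K_i|$ for all $j\ne l$. Then
$\rho_i\le2^{-i}$, and Proposition \ref{cone} with $G_j=\{j\}$ gives a
counterexample.
\end{proof}

As an illustration, we prescribe the means and dispersions of one observable.

\begin{corollary}\label{variance}
Let $A$ be a selfadjoint operator with spectrum $\RR$. Let $m_k\in\RR$,
$|m_k|\to\infty$, and $\sigma_k>0$. An orthonormal basis in the domain of $A^2$
with $\langle Au_k,u_k\rangle=m_k$ and $\|(A-m_k)u_k\|=\sigma_k$ for all $k$
exists if and only if
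$$
\sum_k\frac{\sigma_k^2}{1+m_k^2}=\infty .
$$
\end{corollary}

\begin{proof}
Let $\cS=(A,A^2-I)$. The parabola $y=x^2-1$ lies in $\We(\cS)$, so Lemma
\ref{ranges} and the Cauchy--Schwarz inequality give
$\We(\cS)=\{(x,y):y\ge x^2-1\}$. Put
$$
\la_k=(m_k,m_k^2+\sigma_k^2-1),\qquad
\de_k=\frac{\sigma_k^2}{1+m_k^2+\sigma_k^2}.
$$
The identity $(m_k^2+\sigma_k^2-\de_k)(1-\de_k)=m_k^2+\de_k^2$ shows that
$\la_k\in(1-\de_k)\We(\cS)$. So Theorem \ref{nogrowth} gives sufficiency.
Conversely, the spectral projection $E$ of $A$ for $[-1,1]$ has infinite trace,
while $\|Eu_k\|\le\sigma_k/(|m_k|-1)$ for large $k$.
\end{proof}

For $m_k=k$ and $\sigma_k=1$, the distance from $\la_k$ to $\partial\We(\cS)$ is
comparable to $1/k$. So \eqref{MT} holds, and yet $(\la_k)\notin\cD(\cS)$.

\section{Diagonals: von Neumann algebras}

The first statement below applies, for example, to every von Neumann algebra of
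type III on $H$.

\begin{corollary}
Let $\cM\subset B(H)$ be a von Neumann algebra with properly infinite commutant,
and let $\psi$ be a faithful normal state on $\cM$. Let $\varphi_k$ be states
with $\de_k\psi\le\varphi_k\le M_k\psi$, where $\de_k\in(0,1)$ and \eqref{B}
holds. Then $H$ has an orthonormal basis with
$\langle au_k,u_k\rangle=\varphi_k(a)$ for all $a\in\cM$ and $k\in\NN$.
\end{corollary}

\begin{proof}
As an $\cM$-module, $H$ is a direct sum of infinitely many copies $H_n$ of
$H\otimes\ell_2$. So every normal state is a vector state in each $H_n$. Let $D$
be the span of the vectors in $\bigcup_nH_n$ whose vector functionals are
dominated by multiples of $\psi$. The space $D\cap H_n$ is invariant under the
commutant of $\cM|_{H_n}$ and contains a separating vector for $\cM$. Hence $D$
is dense.

Let $\cS$ consist of the operators $a-\psi(a)I$ with $a=a^*\in\cM$. Let $X$ be
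the space of hermitian functionals $\mu$ with $\mu(I)=0$ and
$|\mu|=\inf\{C:\pm\mu\le C\psi\}<\infty$; these are normal. A finite subset of
$D$ involves only finitely many $H_n$, so
$W_\infty(\cS)=\{\mu\in X:\psi+\mu\ge0\}$. Thus $\la_k=\varphi_k-\psi$ satisfies
\eqref{H}, and Theorem \ref{main} applies.
\end{proof}

For a finite algebra in its standard representation we use property (R) instead.
The case $h_k=1$ of the next statement is the separable case of Kadison's
problem on bases of unitaries. That case is due to He, Tang and Zhang
\cite{HTZ}, who also use a Lyapunov-type theorem and obtain selfadjoint
unitaries.

\begin{corollary}
Let $\cM$ be a diffuse von Neumann algebra with separable predual and a faithful
normal tracial state $\tr$. Let $h_k\in\cM$ satisfy $\tr h_k=1$ and
$\de_k\le h_k\le M_k$, where $\de_k\in(0,1)$ and \eqref{W} holds. Then
$L^2(\cM)$ has an orthonormal basis $(u_k)\subset\cM$ with $u_ku_k^*=h_k$ for
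all $k$.
\end{corollary}

\begin{proof}
Let $D=\cM$, and let $\cS$ consist of the left multiplications by selfadjoint
elements. We identify $q(x)$ with $xx^*$, and $2\Re\langle\cS x,b\rangle$ with
$xb^*+bx^*$. Let $W$ be the set of positive invertible elements of trace one.

To check (R), take $h\in W$ and $b\in\cM$, and write $h^{-1/2}b=av$ with $a\ge0$
and $v$ unitary. Fix a maximal abelian subalgebra containing $a$; it is diffuse.
For a projection $p$ in it, put $x=ih^{1/2}(2p-1)v$. Then $xx^*=h$ and
$xb^*+bx^*=0$. By Lyapunov's convexity theorem, finitely many non-atomic complex
measures can be halved simultaneously. So $p$ can be chosen with $x\perp F$.

Given $F,b,N$ as in Lemma \ref{complete}, take a strongly admissible weight from
Lemma \ref{trim} with $L=1+\|bb^*\|_\cM$. Relabel its support so that
$t_1\ge\dots\ge t_n>0$, and put $p_k=t_k\de_k/4$. In Lemma \ref{rotate} with
$\la_k=h_k$ we have
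$$
p_k\mu_{k-1}\le p_k\Bigl(L+2\sum_{j<k}p_jM_j\Bigr)\le\frac38\de_k .
$$
Hence $h_k-p_k\mu_{k-1}\in(1-p_k)W$, and Lemma \ref{complete} applies with
$c=1-e^{-1/4}$.
\end{proof}

For $\cM=L^\infty[0,1]$ this gives orthonormal bases of the complex space
$L^2[0,1]$ with prescribed absolute values.

\end{document}
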